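\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tN}{\tilde{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\bias}{\mathsf{bias}}

\begin{document}
\title{A Short Analysis of Iterative Collaborative Filtering\\ for Sparse Matrix Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of an $n\times n$ matrix, generated by a Lipschitz latent variable model, from a random fraction $p$ of its entries observed with noise. Borgs, Chayes, Shah and Yu proved that their iterative collaborative filtering algorithm is consistent in the $\max$-norm for matrices of constant rank, down to $p=n^{-1}\ln^{1+\kappa}n$, and they extended the analysis to approximately low rank matrices. We give a short proof of their theorems, for the same algorithm and the same model. The only concentration inequality it uses is Chernoff's bound, and the rank enters only through deterministic estimates. The proof also shows that a smaller nearest neighbor threshold improves the error from roughly $(\ln n/np)^{1/4}$ to $O((\ln n/np)^{1/2})$ when $p\le n^{-2/3}$, and that for $p=n^{-1+\kappa}$ consistency requires no assumption on the rank.
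\end{abstract}

\section{Introduction}

We study the estimation of an unknown $n\times n$ matrix $F$ when each entry is revealed with a small probability $p$, and only through bounded, unbiased noise. For example, the rows and columns may be the members of a social network, and $F$ their affinities. Collaborative filtering predicts $F(u,v)$ by an average over rows that resemble $u$ and columns that resemble $v$. When $p=o(n^{-1/2})$, two typical rows have no observed column in common, so they cannot be compared directly.

Borgs, Chayes, Shah and Yu \cite{BCSY} overcame this obstacle by comparing the boundaries of deep breadth-first search trees in the graph of observations. They bounded the maximum entrywise error of the resulting estimate when $F(u,v)=f(\theta_u,\theta_v)$ for random latent variables $\theta_u$ and a Lipschitz function $f$ of low, or approximately low, rank. Our interest in this work is to obtain their guarantees by a simpler argument.

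\subsection{Summary of Contributions}

We give a complete proof of Theorems 4.1, 4.2 and 4.3 of \cite{BCSY}. The idea is to summarize each layer of a search tree by a single function, a weighted average of the functions $f(\theta_i,\cdot)$ over the vertices $i$ of the layer. Up to small errors, moving to the next layer applies the integral operator $T$ of $f$ to this function, and the distance computed by the algorithm is a quadratic form in the difference of two such functions. This is Lemma \ref{lem:key}. It holds for every Lipschitz $f$ and serves all three theorems.

Four parts of the original analysis are no longer needed.
\begin{itemize}
\item The sub-exponential martingale estimates for each eigenfunction, and their recombination \cite[Lemmas 9.2, 9.3]{BCSY}, give way to one Chernoff bound per layer and a telescoping sum. A crude lower bound on the sizes of the layers suffices.
\item The resampling argument for observations that are used twice \cite[Lemma 9.4]{BCSY} disappears. We bound the noise on all rectangles at once, so that dependence between the trees and the noise is irrelevant.
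\item The separate concentration analysis of the polylogarithmic regime, with its estimates for inverse Vandermonde matrices \cite[Lemma 9.5]{BCSY}, reduces to an operator identity and the remark that $n^{o(1)}$ times $n^{-1/2+o(1)}$ is negligible.
\item The perturbation analysis of the random distance estimates \cite[Section 10]{BCSY} becomes a deterministic inequality for two operators.
\end{itemize}
The sharper rate and the consistency statement in the abstract come out of the same argument.

\subsection{Related Work}

The closest work is \cite{BCSY} itself, together with its weaker conference version \cite{BCLS}. Besides the algorithm, we take from \cite{BCSY} the division of the proof into distance estimation and averaging, the averaging argument, and two observations: the parent of a vertex is uniform in the preceding layer, which gives the conditional mean of the next layer, and the added virtual edges produce an independent sampling pattern. The comparison of deep neighborhoods originates with Abbe and Sandon \cite{AS} for the stochastic block model. Shah and Yu \cite{SY} extend the method and its analysis to tensors, and Yu and Xi \cite{YX} use it as a subroutine. We know of no other proof of the theorems of \cite{BCSY}.

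In the theory of graphons, it is standard to represent a vertex by the function $f(\theta_u,\cdot)$ and to compare such functions before or after applying $T$; see the neighborhood and similarity distances of Lov\'asz and Szegedy \cite{LS}, and \cite{ZLZ,Issartel} for statistical uses. Controlling a bilinear form through sums over rectangles is the familiar cut norm argument, cf.\ Frieze and Kannan \cite{FK}. Rescaling the $s$-th layer by $T^{-s}$ follows the normalization of Kesten and Stigum \cite{KS} for multitype branching processes.

In matrix estimation more broadly, entrywise guarantees are known for spectral algorithms \cite{AFWZ,TV}, and rates of order $\sqrt{\ln n/(np)}$ already appear in \cite{AFWZ}. Jain and Orlitsky \cite{JO} improve the mean squared error of \cite{BCLS}, also by a spectral method. These results concern different estimators, and we do not use them.

\section{Setup}

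\subsection{Model and Assumptions}

\paragraph{Latent Variable Model.}
The model is that of \cite{BCSY}. Let $\theta_1,\dots,\theta_n$ be independent and uniform on $[0,1]$. Let $f:[0,1]^2\to[0,1]$ be a fixed symmetric function that is $L$-Lipschitz in each variable, and put $F(u,v)=f(\theta_u,\theta_v)$. Given the latent variables, the signals $Z(u,v)\in[0,1]$, $(u,v)\in[n]^2$, are drawn independently, each from a law with mean $F(u,v)$ that may depend on $u,v,\theta_u,\theta_v$. Independently of all this, each ordered pair joins a set $\cE$ independently with probability $p$. The data are $\cE$ and the values of $Z$ on $\cE$.

We write $f_u=f(\theta_u,\cdot)$, use $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner product and norm of $L^2[0,1]$, and define
\[
(T\psi)(x)=\int_0^1 f(x,y)\psi(y)\,dy,\qquad \delta=\sqrt{\frac{\ln n}{np}} .
\]
The operator $T$ is self-adjoint. Since $0\le f\le1$, it increases neither $\|\cdot\|_2$ nor the supremum norm $\|\cdot\|_\infty$. In both regimes considered below, $\delta\to0$ and $\delta\sqrt n\to\infty$.

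\paragraph{Low Rank and Approximately Low Rank.}
The function $f$ has \emph{$\eps$-approximate rank $r$} if
\[
\sup_{x,y}|f(x,y)-f^\circ(x,y)|\le\eps\qquad\text{for some}\qquad f^\circ(x,y)=\sum_{k=1}^r\lambda_kq_k(x)q_k(y),
\]
where $|\lambda_1|\ge\dots\ge|\lambda_r|>0$ and the $q_k$ are orthonormal with $\|q_k\|_\infty\le B$. Necessarily $B\ge1$. As in \cite{BCSY}, we take $\eps\le1$. When $\eps=0$ we say that $f$ has \emph{rank $r$}. Let $C_f=|\lambda_1|/|\lambda_r|$, let $r'$ be the number of distinct $\lambda_k$, and let $V$ be the span of the $q_k$. By Cauchy--Schwarz,
\begin{equation}\label{eq:V}
\|\psi\|_\infty\le B\sqrt r\,\|\psi\|_2\qquad\text{for all }\psi\in V.
\end{equation}

\subsection{Goal}\label{sec:goal}

We wish to bound $\|\hat F-F\|_{\max}=\max_{u,v}|\hat F(u,v)-F(u,v)|$ and $\MSE(\hat F)=n^{-2}\,\E\sum_{u,v}(\hat F(u,v)-F(u,v))^2$ for the estimate $\hat F$ defined next. Throughout, $n$ is sufficiently large, and \emph{with high probability} means with probability $1-O(n^{-2})$.

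The entries of $\hat F$ and $F$ lie in $[0,1]$. Hence, if $\|\hat F-F\|_{\max}\le R$ with high probability for some $R\ge n^{-1/2}$, then $\MSE(\hat F)\le R^2+O(n^{-2})\le2R^2$. All of our MSE bounds follow in this way, so the proofs treat only the $\max$-norm.

\section{Algorithm}

We restate the algorithm of \cite{BCSY}.

\medskip\noindent{\em Sample Splitting.}
Each pair in $\cE$ is assigned independently to $\cE'$, $\cE''$ or $\cE'''$ with probabilities $\frac14,\frac14,\frac12$. Let $p'=p/(4-p)$. Form $\bar\cE$ by adding to $\cE''$ each pair of $\cE'$ independently with probability $p'$; the added pairs are the virtual edges. A pair outside $\cE'$ also lies in $\bar\cE$ with conditional probability $(p/4)/(1-p/4)=p'$. Thus $\bar\cE$ is a Bernoulli$(p')$ subset of $[n]^2$, independent of $(\theta,Z,\cE')$. Let $\bar M$ be the matrix that agrees with $Z$ on $\bar\cE$ and vanishes elsewhere.

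\medskip\noindent{\em Noisy Nearest Neighbor Algorithm.}
Given distance estimates $\hat d$ and a threshold $\eta>0$, let $\hat F(u,v)$ be the average of $Z$ over
\[
\cE'''_{uv}=\{(a,b)\in\cE''':\ \hat d(u,a)<\eta,\ \hat d(v,b)<\eta\},
\]
or $0$ if this set is empty.

\subsection{Estimating Distance $\hat d$}

The \emph{layer} $\cS_{u,s}$ consists of the vertices at distance $s$ from $u$ in the directed graph $([n],\cE')$. Choose a shortest path tree rooted at $u$ uniformly at random. Equivalently, each $i\in\cS_{u,s}$ with $s\ge1$ independently chooses its parent $\pi(i)$ uniformly among its in-neighbors in $\cS_{u,s-1}$. For $i\in\cS_{u,s}$, let $N_{u,s}(i)\in[0,1]$ be the product of the values of $Z$ along the tree path from $u$ to $i$, so that
\[
N_{u,0}(u)=1,\qquad N_{u,s}(i)=N_{u,s-1}(\pi(i))\,Z(\pi(i),i).
\]
Set $N_{u,s}(i)=0$ for all other $i$, and let $\tN_{u,s}=N_{u,s}/|\cS_{u,s}|$, or $0$ if the layer is empty. For a depth $t$ and a polynomial $P(x)=\sum_{\ell=1}^m z_\ell x^{\ell-1}$, the distance estimate is
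\begin{equation}\label{eq:dist}
\hat d(u,v)=\frac1{p'}\sum_{\ell=1}^m z_\ell\,\big(\tN_{u,t}-\tN_{v,t}\big)^\top\bar M\,\big(\tN_{u,t+\ell}-\tN_{v,t+\ell}\big).
\end{equation}
The parameters depend on the density.

\medskip\noindent{\em Sparse Regime.}
Here $p=n^{-1+\kappa}$ for a fixed $\kappa\in(0,\frac12)$, and
\[
t=\Big\lfloor\frac{\ln(1/p)}{\ln(np)}\Big\rfloor=\Big\lfloor\frac1\kappa\Big\rfloor-1\ge1,\qquad m=1,\qquad P=1 .
\]

\noindent{\em Sparser Regime.}
Here $p=n^{-1}\ln^{1+\kappa}n$ for a fixed $\kappa>0$, the function $f$ has rank $r$ with known eigenvalues, and
\[
t=\Big\lceil\frac{\ln(0.08/p)}{\ln(0.275np)}-r'\Big\rceil,\qquad m=r',\qquad P(\lambda_k)=\lambda_k^{-2t}\ \text{ for all }k\in[r].
\]
These interpolation conditions determine $P$. They are the Vandermonde system that defines $z$ in \cite{BCSY}.

\section{Results}

The theorems carry the same numbers as in \cite{BCSY}. We state them for a range of thresholds, and check in Section \ref{sec:disc} that they contain the original statements.

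\subsection{$f$ has rank $r$}

\begin{theorem}\label{thm:1}
Let $f$ have rank $r$, and consider the sparse regime. There is a constant $C_0=C_0(L,\kappa)$ such that for any threshold $\eta\ge C_0\delta^{\min(t,2)}$, with high probability,
\[
\|\hat F-F\|_{\max}\le5B|\lambda_r|^{-t}\sqrt{r\eta}.
\]
Furthermore, $\MSE(\hat F)\le50B^2|\lambda_r|^{-2t}r\eta$.
\end{theorem}

\begin{theorem}\label{thm:2}
Let $f$ have rank $r$, and consider the sparser regime. There is a constant $C_0=C_0(f,\kappa)$ such that for any threshold $\eta\ge C_0\delta^2$, with high probability,
\[
\|\hat F-F\|_{\max}\le5B\sqrt{r\eta}.
\]
Furthermore, $\MSE(\hat F)\le50B^2r\eta$.
\end{theorem}

\subsection{$f$ has $\eps$-approximate rank $r$}

In the next theorem the approximation $f^\circ$, and with it $\eps$ and $r$, may vary with $n$.

\begin{theorem}\label{thm:3}
Let $f$ have $\eps$-approximate rank $r$, and consider the sparse regime with $\eta$ as in Theorem \ref{thm:1}. With high probability,
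\begin{equation}\label{eq:thm3}
\|\hat F-F\|_{\max}\le5B\sqrt r\,|\lambda_r|^{-t}\big(\sqrt\eta+2t\eps(1+\eps)^t\big).
\end{equation}
Furthermore, $\MSE(\hat F)$ is at most twice the square of the right hand side.
\end{theorem}

The proof also removes the spectral decay condition from \cite[Corollary 4.4]{BCSY}.

\begin{corollary}\label{cor}
Let $f$ be any Lipschitz latent function, and consider the sparse regime with $\eta$ as in Theorem \ref{thm:1} and $\eta\to0$. Then $\|\hat F-F\|_{\max}=o(1)$ with high probability, and $\MSE(\hat F)=o(1)$.
\end{corollary}

\subsection{Discussion}\label{sec:disc}

\noindent{\em The original bounds.}
Fix $\rho\in(0,\kappa)$. In the sparse regime, \cite{BCSY} takes $\eta=\Theta(n^{-(\kappa-\rho)/2})$. Every such threshold is allowed above, because $\delta=n^{-\kappa/2}\sqrt{\ln n}=o(\eta)$. To compare the prefactors, write $\eta=cBr|\lambda_1|^{2/\kappa}n^{-(\kappa-\rho)/2}$ with $c=\Theta(1)$, as in \cite[Section 8.1]{BCSY}. Since $|\lambda_r|\le1+\eps\le2$ and $0\le1/\kappa-t\le2$, the bound \eqref{eq:thm3} is
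\[
O\Big(rC_f^{1/\kappa}n^{-\frac14(\kappa-\rho)}\Big)+O\Big(|\lambda_r|^{-1/\kappa}\sqrt r\;\frac\eps\kappa\,(1+\eps)^{\frac1\kappa-\frac32}\Big),
\]
with implied constants depending only on $B$ and $c$. For $\eps=0$ this is \cite[Theorem 4.1]{BCSY}. For $\eps>0$ it implies \cite[Theorem 4.3]{BCSY}, whose bound has a further term of order $\sqrt\eps$. We do not need their hypothesis that $1/\kappa$ is not an integer.

In the sparser regime $\delta^2=(\ln n)^{-\kappa}$, so the threshold $\eta=\Theta((\ln n)^{-(\kappa-\rho)/2})$ is allowed. It gives
\[
\|\hat F-F\|_{\max}=O\big((\ln n)^{-\frac14(\kappa-\rho)}\big),
\]
which is \cite[Theorem 4.2]{BCSY}. In all three cases, squaring gives the MSE bound proved there. We do not revisit the model variations of \cite[Section 6]{BCSY}, or the lemma on adversarially perturbed observations through which their Theorem 4.3 is proved.

\medskip\noindent{\em A smaller threshold.}
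In the sparser regime, and in the sparse regime with $\kappa\le\frac13$, we may take $\eta=C_0\delta^2$. For $f$ of rank $r$, the same algorithm then has $\max$-norm error $O(\sqrt{\ln n/(np)})$ and MSE $O(\ln n/(np))$. The reason is that the dominant error, of order $\delta$, moves the points whose squared distances $\hat d$ measures. Its effect on the squared distance between nearby points is only $O(\delta^2)$.

\section{Analyzing Noisy Nearest Neighbors}

We use Chernoff's bound in the following form, which is immediate from \cite[Theorem 2.3]{McD}. If $Y$ is a sum of independent $[0,1]$-valued random variables and $\E Y\le\mu$, then
\begin{equation}\label{eq:chernoff}
\mathbb P\big(|Y-\E Y|>\gamma\mu\big)\le2e^{-\gamma^2\mu/3}\qquad\text{for }0<\gamma\le1 .
\end{equation}
When $\mu$ is the number of summands, this holds trivially for $\gamma>1$ as well. We often take $\gamma=\sqrt{18\ln n/\mu}$, for which the right hand side is $2n^{-6}$.

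The averaging step succeeds whenever $\hat d$ is close to a squared distance between points $X_u$, and each $X_u$ is close to a fixed linear image of $f_u$. For a deterministic linear operator $K$ on $L^2[0,1]$ with $\|K\|\le1$, define
\[
\bias_K(s)=\sup\big\{\|h\|_\infty:\ h=f(x,\cdot)-f(y,\cdot),\ x,y\in[0,1],\ \|Kh\|_2\le s\big\}.
\]

\begin{lemma}\label{lem:nn}
Let $\Delta\ge\delta^2$ and let $C$ be a constant. Suppose that, with high probability, there are $X_1,\dots,X_n\in L^2[0,1]$ such that for all $u,v\in[n]$,
\begin{equation}\label{eq:embed}
\big|\hat d(u,v)-\|X_u-X_v\|_2^2\big|\le C\Delta\qquad\text{and}\qquad\|X_u-Kf_u\|_2\le C\delta .
\end{equation}
Then there is $C_0=C_0(C,L)\ge1$ such that for any $\eta\ge C_0\Delta$, with high probability,
\[
\|\hat F-F\|_{\max}\le2\,\bias_K(2\sqrt\eta)+17n^{-1/2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:nn}]
Choose $C_0$ so large that $C\Delta\le\eta/2$ and $(L+2C)\delta\le\sqrt\eta/2$.

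\medskip\noindent{\em Bias.}
Under \eqref{eq:embed}, $\hat d(u,a)<\eta$ implies $\|K(f_u-f_a)\|_2\le\sqrt{3\eta/2}+2C\delta\le2\sqrt\eta$. Hence every $(a,b)\in\cE'''_{uv}$ satisfies
\[
|F(a,b)-F(u,v)|\le\|f_a-f_u\|_\infty+\|f_b-f_v\|_\infty\le2\,\bias_K(2\sqrt\eta).
\]

\noindent{\em Number of samples.}
Let $I_u=\{a:|\theta_a-\theta_u|\le\delta\}$. Under \eqref{eq:embed}, each $a\in I_u$ has $\|X_u-X_a\|_2\le(L+2C)\delta$, so $\hat d(u,a)\le\eta/4+\eta/2<\eta$. Thus $\cE'''_{uv}$ contains $\cE'''\cap(I_u\times I_v)$. Given $\theta_u$, the mean of $|I_u|$ is at least $n\delta\ge\sqrt n$. By \eqref{eq:chernoff} with $\gamma=\frac12$, with high probability $|I_u|\ge n\delta/2$ for all $u$. Given such latent variables, $|\cE'''\cap(I_u\times I_v)|$ is binomial with mean at least $(p/2)(n\delta/2)^2=(n\ln n)/8$. By \eqref{eq:chernoff} again, with high probability $|\cE'''_{uv}|\ge(n\ln n)/16$ for all $u,v$.

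\medskip\noindent{\em Noise.}
Condition on the latent variables, all edge sets and trees, and the values of $Z$ outside $\cE'''$. This determines $\hat d$ and $\cE'''_{uv}$, while the values of $Z$ on $\cE'''$ remain independent with means given by $F$. By \eqref{eq:chernoff} and a union bound, with high probability the average of $Z-F$ over each nonempty $\cE'''_{uv}$ is at most $\sqrt{18\ln n/|\cE'''_{uv}|}$ in absolute value. By the previous step, this is at most $17n^{-1/2}$.
\end{proof}

\section{Proofs for Theorems \ref{thm:1}, \ref{thm:2}, and \ref{thm:3}}

To find the points $X_u$, we associate with each layer the function
\[
g_{u,s}=\sum_{i}\tN_{u,s}(i)\,f_i,\qquad\text{so that }g_{u,0}=f_u .
\]
The weights $\tN_{u,s}(i)$ are nonnegative and sum to at most $1$. Put
\[
\beta=\frac{np}{32},\qquad \xi=\sqrt{\frac{\ln n}{\beta^{t}}}+\sqrt{\frac{\ln n}{p\,\beta^{2t+1}}}.
\]
The following lemma is proved in Section \ref{sec:key}. It makes no assumption on the rank.

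\begin{lemma}\label{lem:key}
Let $t,m\ge1$, and suppose that $\delta\to0$, $\xi\to0$ and
\begin{equation}\label{eq:depth}
(0.275np)^{t+m-1}\le1/p .
\end{equation}
With high probability, for all $u,v\in[n]$ and $1\le s\le t+m$,
\begin{gather}
\|g_{u,s}-Tg_{u,s-1}\|_\infty\le5\sqrt{\ln n/\beta^{s}},\label{eq:step}\\
\hat d(u,v)=\big\langle g_{u,t}-g_{v,t},\,P(T)(g_{u,t}-g_{v,t})\big\rangle+O(\|z\|_1\xi),\label{eq:form}
\end{gather}
where the implied constant is absolute.
\end{lemma}

Condition \eqref{eq:depth} holds in both regimes by the choice of $t$: we have $(np)^t\le1/p$ in the first, and $(0.275np)^{t+r'-1}<0.08/p$ in the second.

\subsection{Analyzing Sparse Regime: Proofs of Theorems \ref{thm:1} and \ref{thm:3}}

\noindent{\em Good distance estimates.}
Here $t$ is constant and $p(np)^{t+1}>1$, so $\xi=O(\sqrt{\ln n/(np)^t})=O(\delta^t)$ and Lemma \ref{lem:key} applies. Take $X_u=g_{u,t}$. Since $P=1$, \eqref{eq:form} reads $\hat d(u,v)=\|X_u-X_v\|_2^2+O(\delta^t)$. By \eqref{eq:step},
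\[
\|X_u-T^tf_u\|_2=\Big\|\sum_{s=1}^tT^{t-s}(g_{u,s}-Tg_{u,s-1})\Big\|_2\le5\sum_{s\ge1}\sqrt{\frac{\ln n}{\beta^s}}=O(\delta).
\]
Thus \eqref{eq:embed} holds with $K=T^t$, $\Delta=\delta^{\min(t,2)}$ and $C=C(\kappa)$. By Lemma \ref{lem:nn}, for every Lipschitz $f$, with high probability,
\begin{equation}\label{eq:general}
\|\hat F-F\|_{\max}\le2\,\bias_{T^t}(2\sqrt\eta)+17n^{-1/2}.
\end{equation}

\medskip\noindent{\em Concluding Proof of Theorems \ref{thm:1} and \ref{thm:3}.}
Let $T_\circ$ be the integral operator of $f^\circ$. In operator norm, $\|T_\circ-T\|\le\eps$ and $|\lambda_r|\le\|T_\circ\|\le1+\eps$, so telescoping gives $\|T_\circ^t-T^t\|\le t\eps(1+\eps)^{t-1}$. Let $h=f(x,\cdot)-f(y,\cdot)$ and $h^\circ=f^\circ(x,\cdot)-f^\circ(y,\cdot)\in V$. Then $\|h\|_2\le1$ and $\|h-h^\circ\|_\infty\le2\eps$. Therefore
\begin{align*}
|\lambda_r|^t\|h^\circ\|_2\le\|T_\circ^th^\circ\|_2
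&\le\|T^th\|_2+\|(T_\circ^t-T^t)h\|_2+\|T_\circ^t(h^\circ-h)\|_2\\
&\le\|T^th\|_2+3t\eps(1+\eps)^t .
\end{align*}
By \eqref{eq:V}, $\|h\|_\infty\le B\sqrt r\,\|h^\circ\|_2+2\eps$. Since $B\sqrt r\,|\lambda_r|^{-t}(1+\eps)^t\ge1$, it follows that
\[
\bias_{T^t}(s)\le B\sqrt r\,|\lambda_r|^{-t}\big(s+5t\eps(1+\eps)^t\big).
\]
Substitute this in \eqref{eq:general}, and note that $17n^{-1/2}\le2^{-t}\delta\le B\sqrt r\,|\lambda_r|^{-t}\sqrt\eta$ for large $n$. This proves Theorem \ref{thm:3}. Theorem \ref{thm:1} is the case $\eps=0$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $h=f(x,\cdot)-f(y,\cdot)$ satisfies $T^th=0$. Since $T$ is self-adjoint, $Th=0$ in $L^2$, and hence everywhere by continuity. Then $\|h\|_2^2=(Th)(x)-(Th)(y)=0$, so $h=0$. Both $\|T^th\|_2$ and $\|h\|_\infty$ are continuous in $(x,y)\in[0,1]^2$, and we have shown that the second vanishes wherever the first does. By compactness, $\bias_{T^t}(s)\to0$ as $s\to0$. Now apply \eqref{eq:general}.
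\end{proof}

\subsection{Analyzing Sparser Regime: Proof of Theorem \ref{thm:2}}

\noindent{\em Good distance estimates.}
Here $t=(1+o(1))\ln n/\ln(np)=o(\ln n)$. Consequently $\beta^t=n^{1+o(1)}$ and $\xi=n^{-1/2+o(1)}$, so Lemma \ref{lem:key} applies. By Lagrange interpolation, $P$ is a combination of $r'$ fixed polynomials with coefficients $\lambda_k^{-2t}$, so $\|z\|_1=O(|\lambda_r|^{-2t})=n^{o(1)}$. The error in \eqref{eq:form} is therefore at most $n^{-1/2+o(1)}$, which is less than $\delta^2=(\ln n)^{-\kappa}$.

Every $g_{u,s}$ lies in $V$. On $V$, the operator $T$ has a self-adjoint inverse of norm $|\lambda_r|^{-1}$, and the definition of $P$ says precisely that $P(T)=T^{-2t}$. Taking $X_u=T^{-t}g_{u,t}$, we see that \eqref{eq:form} reads $\hat d(u,v)=\|X_u-X_v\|_2^2+O(\delta^2)$. By \eqref{eq:step}, and because $\lambda_r^2\beta\to\infty$,
\[
\|X_u-f_u\|_2=\Big\|\sum_{s=1}^tT^{-s}(g_{u,s}-Tg_{u,s-1})\Big\|_2\le5\sum_{s\ge1}\sqrt{\frac{\ln n}{(\lambda_r^2\beta)^s}}=O(\delta).
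\]

\noindent{\em Concluding Proof of Theorem \ref{thm:2}.}
We have verified \eqref{eq:embed} with $K$ the identity and $\Delta=\delta^2$. By \eqref{eq:V}, $\bias_K(s)\le B\sqrt r\,s$. Lemma \ref{lem:nn} gives $\|\hat F-F\|_{\max}\le4B\sqrt{r\eta}+17n^{-1/2}\le5B\sqrt{r\eta}$ with high probability. \qed

\section{Proving distance estimates are close for any Lipschitz $f$}\label{sec:key}

It remains to prove Lemma \ref{lem:key}. Its hypotheses give $np/\ln n\to\infty$ and $t+m\le n$, which we use in the union bounds.

\subsection{Growth of the Breadth-First Search Tree}

We first show that, with high probability,
\begin{equation}\label{eq:growth}
|\cS_{u,s}|\ge\beta^s\qquad\text{for all }u\in[n],\ s\le t+m .
\end{equation}
By \eqref{eq:chernoff} with $\mu=np/4$ and $\gamma=0.1$, with high probability all out-degrees in $\cE'$ are at most $0.275np$. In that case, by \eqref{eq:depth}, every ball of radius at most $t+m-1$ has at most $2/p$ vertices.

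Now, without conditioning on the degrees, run the search from $u$ until the layer $\cS_{u,s-1}$ has been found. The edges leaving this layer have not been examined. Suppose that the layer has $k\ge1$ vertices, and that at most $2/p$ vertices have been reached in all. Then at least $n/2$ vertices remain, and each joins $\cS_{u,s}$ independently with probability
\[
1-(1-p/4)^k\ge1-e^{-pk/4}\ge pk/8,
\]
since $pk\le2$. So $|\cS_{u,s}|$ has conditional mean at least $npk/16=2\beta k$. By \eqref{eq:chernoff}, it falls below $\beta k$ with probability at most $2e^{-np/192}$. A union bound over $u$ and $s$, together with the bound on the balls, proves \eqref{eq:growth}.

\subsection{Concentration of One Layer: Proof of \eqref{eq:step}}

Fix $u$ and condition on all of its layers. This imposes a separate condition on the edges entering each vertex. A vertex of $\cS_{u,s}$, $s\ge1$, receives at least one edge from $\cS_{u,s-1}$ and none from earlier layers, while an unreachable vertex receives none from any layer. These conditions are symmetric in the vertices of each layer. Hence the parents are conditionally independent, and $\pi(i)$ is uniform on $\cS_{u,s-1}$ for $i\in\cS_{u,s}$. The layers and parents are independent of $(\theta,Z)$.

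Fix $s\ge1$ with $\cS_{u,s}\ne\emptyset$. Condition also on the tree up to depth $s-1$, including the latent variables of its vertices and the values of $Z$ on its edges. The triples $(\pi(i),\theta_i,Z(\pi(i),i))$, $i\in\cS_{u,s}$, are still independent, and within each triple $\pi(i)$ and $\theta_i$ are independent and uniform. So for fixed $y\in[0,1]$,
\[
g_{u,s}(y)=\frac1{|\cS_{u,s}|}\sum_{i\in\cS_{u,s}}N_{u,s-1}(\pi(i))\,Z(\pi(i),i)\,f(\theta_i,y)
\]
is an average of independent $[0,1]$-valued terms, each with mean
\[
\sum_j\tN_{u,s-1}(j)\int_0^1f(\theta_j,x)f(x,y)\,dx=(Tg_{u,s-1})(y).
\]
By \eqref{eq:chernoff}, the average is within $\sqrt{18\ln n/|\cS_{u,s}|}$ of this mean, except with probability $2n^{-6}$. Take a union bound over $u$, $s$ and $y\in\{1/n,2/n,\dots,1\}$. Both $g_{u,s}$ and $Tg_{u,s-1}$ are $L$-Lipschitz, so passing to all $y\in[0,1]$ adds at most $2L/n\le\frac12\sqrt{\ln n/|\cS_{u,s}|}$. Since $\sqrt{18}+\frac12<5$, \eqref{eq:step} follows from \eqref{eq:growth}.

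\subsection{Concentration of the Quadratic Form: Proof of \eqref{eq:form}}

Expanding \eqref{eq:dist}, we see that it suffices to show that, with high probability,
\begin{equation}\label{eq:bilinear}
\frac1{p'}\,\tN_{u,t}^\top\bar M\tN_{v,t+\ell}=\langle g_{u,t},T^{\ell-1}g_{v,t}\rangle+O(\xi)
\end{equation}
for all $\ell\in[m]$ and all $u,v\in[n]$, equal or not. Write $S=\cS_{u,t}$ and $S'=\cS_{v,t+\ell}$. We pass from the left side to the right in three steps.

\medskip\noindent{\em From $\bar M/p'$ to $Z$.}
Condition on $\theta$, $Z$, $\cE'$ and the trees, and assume \eqref{eq:growth}. Only the Bernoulli$(p')$ set $\bar\cE$ remains random in $N_{u,t}^\top\bar MN_{v,t+\ell}$. This quantity is thus a sum of independent $[0,1]$-valued terms, with mean
\[
p'N_{u,t}^\top ZN_{v,t+\ell}\le\mu:=p'|S||S'|.
\]
As $\mu\ge p\beta^{2t+1}/4$, we have $\gamma:=\sqrt{18\ln n/\mu}\le9\xi\le1$. Apply \eqref{eq:chernoff}, divide by $\mu$, and take a union bound over $u,v,\ell$. With high probability,
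\[
\Big|\frac1{p'}\,\tN_{u,t}^\top\bar M\tN_{v,t+\ell}-\tN_{u,t}^\top Z\tN_{v,t+\ell}\Big|\le9\xi .
\]

\noindent{\em From $Z$ to $F$.}
Condition on $\theta$ alone. For fixed nonempty $I,J\subseteq[n]$, \eqref{eq:chernoff} with $\mu=|I||J|$ shows that
\begin{equation}\label{eq:rect}
\Big|\sum_{i\in I,\,j\in J}\big(Z(i,j)-F(i,j)\big)\Big|\le3\sqrt{|I||J|(|I|+|J|)\ln n},
\end{equation}
except with probability $2n^{-3(|I|+|J|)}$. There are at most $n^{a+b}$ pairs $(I,J)$ of sizes $(a,b)$. So \eqref{eq:rect} holds for all $I,J$ simultaneously, except with probability $2\sum_{a,b\ge1}n^{-2(a+b)}=O(n^{-4})$.

The absolute value of a bilinear form on $[0,1]^S\times[0,1]^{S'}$ is largest at a pair of $0$--$1$ vectors, and the right side of \eqref{eq:rect} increases with $|I|$ and $|J|$. Therefore, regardless of how $N_{u,t}$ and $N_{v,t+\ell}$ depend on $Z$, \eqref{eq:rect} and \eqref{eq:growth} give
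\[
\big|\tN_{u,t}^\top(Z-F)\tN_{v,t+\ell}\big|\le3\sqrt{\Big(\frac1{|S|}+\frac1{|S'|}\Big)\ln n}\le5\xi .
\]

\noindent{\em From $F$ to $T$.}
By the definition of the functions $g_{u,s}$, and since $\langle f_i,\psi\rangle=(T\psi)(\theta_i)$,
\[
\tN_{u,t}^\top F\tN_{v,t+\ell}=\sum_i\tN_{u,t}(i)\,g_{v,t+\ell}(\theta_i),\qquad
\langle g_{u,t},T^{\ell-1}g_{v,t}\rangle=\sum_i\tN_{u,t}(i)\,(T^\ell g_{v,t})(\theta_i).
\]
The weights sum to at most $1$. By \eqref{eq:step} and $\beta\ge4$, the two expressions differ by at most
\[
\|g_{v,t+\ell}-T^\ell g_{v,t}\|_\infty\le\sum_{s=t+1}^{t+\ell}\|g_{v,s}-Tg_{v,s-1}\|_\infty\le5\sum_{s>t}\sqrt{\frac{\ln n}{\beta^s}}\le5\xi .
\]
Adding the three errors gives \eqref{eq:bilinear}, and Lemma \ref{lem:key} follows. \qed

\end{document}
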